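\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{Theorem}{section}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\oU}{\overline U}

\title[Speed of convergence for obstacle problems]{A short proof of the speed of convergence for obstacle problems and weakly coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Cagnetti, Gomes and Tran that the viscous penalization of the obstacle problem for a non convex Hamilton--Jacobi equation converges with speed $O(\e^{1/2})$. It needs no gradient estimate, no barriers and no adjoint equation. The same argument treats weakly coupled systems, and removes the convexity assumptions for systems of obstacle type.
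\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the error estimate of Cagnetti, Gomes and Tran \cite[Theorem~1.1]{CGT13} for the penalized obstacle problem. They obtained it by the Adjoint Method of Evans (see \cite{Eva10}, and also \cite{Tra11}). For equations without an obstacle, the same speed of convergence is known to follow from doubling of variables (see \cite{CL84}, and \cite[Chapter~5]{Cal18} for the Dirichlet problem) or from sup- and inf-convolutions (see \cite{CG25}). We also double the variables, but in such a way that the a priori estimates which usually precede this step become unnecessary.

\subsection{Outline of the paper}

Section~\ref{sec:obs} contains the whole proof of the main theorem. Sections~\ref{sec:wc} and~\ref{sec:sw} extend it to two classes of systems. Throughout, $U\subset\R^n$ is a bounded domain with smooth boundary and outer unit normal $\nu$, and all Hamiltonians and obstacles are smooth.

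Given $H:\oU\times\R^n\to\R$ and $\psi:\oU\to\R$, with $\psi\ge0$ on $\partial U$, the obstacle problem is
\begin{equation}\label{obs}
\left\{\begin{aligned}
\max\{u-\psi,\ u+H(x,Du)\}&=0 &&\text{in } U,\\
u&=0 &&\text{on }\partial U.
\end{aligned}\right.
\end{equation}
Let $\gamma:\R\to[0,+\infty)$ vanish on $(-\infty,0]$ and tend to $+\infty$ at $+\infty$, and put $\gamma^\e(s):=\gamma(s/\e)$. The penalized problem is
\begin{equation}\label{pen}
\left\{\begin{aligned}
u^\e+H(x,Du^\e)+\gamma^\e(u^\e-\psi)&=\e\Delta u^\e &&\text{in } U,\\
u^\e&=0 &&\text{on }\partial U.
\end{aligned}\right.
\end{equation}
As in \cite{CGT13}, where solvability for fixed $\e$ is quoted from \cite{Lio82}, the solutions $u^\e$ are regarded as given. Our results apply to any family of solutions in $C^2(U)\cap C(\oU)$, indexed by a set of values of $\e>0$ that accumulates at $0$.

We assume that $H$ is coercive and that there is a strict subsolution $\Phi$ with the right boundary values. These are hypotheses (H2.1) and (H2.2) below, and each is implied by the hypothesis of the same name in \cite{CGT13}.

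\begin{Theorem}\label{main}
Under \textup{(H2.1)} and \textup{(H2.2)}, the functions $u^\e$ converge uniformly, as $\e\to0$, to the unique viscosity solution $u\in C(\oU)$ of \eqref{obs}, and
\[
\|u^\e-u\|_{L^\infty}\le C\e^{1/2}
\]
with a constant $C$ that does not depend on $\e$.
\end{Theorem}

The proof has three steps. Let $r=\e^{1/2}$.

\smallskip
\textbf{Step I: Gluing.} We replace $u^\e$ by $v=\max\{u^\e,\Phi\}$, continued by $\Phi$ outside $U$. This function is bounded from below by construction, and it behaves as a subsolution across $\partial U$.

\smallskip
\textbf{Step II: Contact points.} Where a paraboloid of curvature $1/r$ touches $v$ from above, the viscous term is at most $nr$. The equation then bounds both the slope and the penalty at that point. The slope bound, applied to a paraboloid with vertex outside $U$, also controls $v$ near the boundary (Lemma~\ref{contact}).

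\smallskip
\textbf{Step III: Conclusion.} We compare $v$ with a second approximation $u^\delta$, rather than with $u$. By symmetry, one inequality gives both sides of the estimate (Proposition~\ref{cauchy}).

\medskip
Let us compare this with the earlier arguments. The proof in \cite{CGT13} starts with a global bound on the penalty, two boundary barriers and a Bernstein estimate for $Du^\e$. It then solves the adjoint equation with a Dirac mass, derives a weighted bound for $D^2u^\e$, and differentiates $u^\e$ with respect to $\e$. None of these steps occurs here.

The closest elementary proof we know is the version of the Crandall--Lions argument in \cite[Chapter~5]{Cal18}, which has no obstacle and assumes that $0$ is a subsolution. It uses a uniform bound, a barrier, the existence and Lipschitz continuity of $u$, and one doubling argument for each sign of $u^\e-u$. Its direct adaptation to \eqref{pen} would add a bound on the penalty and a lower barrier built from $\Phi$. Here Lemma~\ref{contact} replaces all these preliminaries, and the variables are doubled once. The estimate uses only the first and second derivative tests; viscosity solutions enter only to identify the limit.

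The individual devices are classical. The doubled function and the scale $r=\e^{1/2}$ come from \cite{CL84}. Contact points are the maximizers in the sup-convolution of \cite{LL86}. Taking the maximum of two subsolutions is the basic step of Perron's method \cite{Ish87}, and bounding the slope of a test function by coercivity is the usual way to show that first order subsolutions are Lipschitz. Our contribution is their combination in Steps I--III.

\medskip
In Section~\ref{sec:wc} we recover \cite[Theorem~3.5]{CGT13} on monotone weakly coupled systems, with coercivity as the only growth condition. In Section~\ref{sec:sw} we recover \cite[Theorem~5.1]{CGT13} on systems of obstacle type, without its assumptions that the Hamiltonians and $\gamma$ are convex and that the $x$-derivatives of the Hamiltonians are bounded. The cell problem of \cite[Section~4]{CGT13} is a separate question and is not considered here.

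\section{Obstacle problem}\label{sec:obs}

In this section we prove Theorem~\ref{main}. The hypotheses are:
\begin{itemize}
\item[(H2.1)] $H(x,p)\to+\infty$ as $|p|\to+\infty$, uniformly in $x\in\oU$;
\item[(H2.2)] some $\Phi\in C^1(\oU)$ vanishes on $\partial U$ and satisfies $\Phi\le\psi$ and $\Phi+H(x,D\Phi)<0$ on $\oU$.
\end{itemize}
The letter $C$ denotes constants that depend only on the data, never on $\e$, $\delta$ or $r$.

\subsection{Contact points}

Extend $\Phi$ to a compactly supported $C^1$ function on $\R^n$. Both $H$ and $\gamma$ are bounded from below, so their growth allows us to fix $R>\|D\Phi\|_{L^\infty(\R^n)}$ such that, for $x\in\oU$,
\begin{equation}\label{R}
H(x,p)+\gamma(s)\le n+\|\Phi\|_{L^\infty}
\quad\Longrightarrow\quad |p|\le R\ \text{ and }\ s\le R.
\end{equation}
By the strict inequality in (H2.2) and the smoothness of $\partial U$, there is $r_0\in(0,1]$ such that, for $0<r\le r_0$,
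\begin{align}
\Phi(x)+H(y,D\Phi(x))&\le0 &&\text{if } y\in\oU \text{ and } |x-y|\le Rr, \label{near}\\
\operatorname{dist}\big(y+2Rr\nu(y),\oU\big)&>Rr &&\text{if } y\in\partial U. \label{ext}
\end{align}

Let $0<r\le r_0$ and $0<\e\le r^2$, and define
\begin{equation}\label{v}
v:=\max\{u^\e,\Phi\}\ \text{ on }\oU,\qquad v:=\Phi\ \text{ on }\R^n\setminus\oU.
\end{equation}
This function is bounded, and it is continuous because $u^\e=\Phi$ on $\partial U$. Hence, for every $y\in\R^n$, the function
\[
x\longmapsto v(x)-\frac{|x-y|^2}{2r}
\]
attains its maximum over $\R^n$. We call any maximizer $x$ a \emph{contact point} of $v$ for $y$, and we call $p:=(x-y)/r$ its \emph{slope}.

\begin{Lemma}\label{contact}
Let $x$ be a contact point of $v$ for $y\in\R^n$, with slope $p$. Then
\begin{itemize}
\item[(i)] $|p|\le R$, that is, $|x-y|\le Rr$;
\item[(ii)] if $y\in\oU$, then $v(x)\le\psi(y)+Cr$ and $v(x)+H(y,p)\le Cr$;
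\item[(iii)] if $y\in\partial U$, then $v(x)\le 8R^2r$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose first that $v(x)=\Phi(x)$. Since $\Phi\le v$, the point $x$ also maximizes $\Phi-|\cdot-y|^2/(2r)$. So $p=D\Phi(x)$, which gives (i). Then (ii) follows from \eqref{near} and from $\Phi(x)\le\Phi(y)+R^2r\le\psi(y)+R^2r$.

Otherwise $x\in U$ and $v(x)=u^\e(x)>\Phi(x)$. Since $u^\e\le v$, the point $x$ maximizes $u^\e-|\cdot-y|^2/(2r)$ in $U$. So $Du^\e(x)=p$ and $\e\Delta u^\e(x)\le n\e/r\le nr$, and \eqref{pen} gives
\begin{equation}\label{key}
v(x)+H(x,p)+\gamma\Big(\frac{v(x)-\psi(x)}{\e}\Big)\le nr.
\end{equation}
As $v(x)\ge-\|\Phi\|_{L^\infty}$ and $\gamma\ge0$, we read from \eqref{key} and \eqref{R} that
\[
|p|\le R,\qquad v(x)\le\psi(x)+R\e,\qquad v(x)+H(x,p)\le nr.
\]
This proves (i). It also proves (ii), because $|x-y|\le Rr$ and the functions $\psi$ and $H(\cdot,p)$ are Lipschitz on $\oU$, uniformly for $|p|\le R$.

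For (iii), let $x'$ be a contact point for $y':=y+2Rr\nu(y)$. By (i) and \eqref{ext}, $x'\notin\oU$, so $v(x')=\Phi(x')$. By (i) again, $|x'-y|$ and $|x-y'|$ are at most $3Rr$. The maximality of $x'$ yields
\begin{equation}\label{bdry}
v(x)\le\Phi(x')+\frac{|x-y'|^2}{2r}\le\Phi(y)+3R^2r+\frac92R^2r,
\end{equation}
and $\Phi(y)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The theorem follows from a Cauchy estimate.

\begin{Proposition}\label{cauchy}
If $0<r\le r_0$ and $\e,\delta\in(0,r^2]$, then $\|u^\e-u^\delta\|_{L^\infty}\le Cr$.
\end{Proposition}

\begin{proof}
Let $(x,y)$ be a maximum point, over $\R^n\times\oU$, of
\[
F(x,y):=v(x)-u^\delta(y)-\frac{|x-y|^2}{2r}.
\]
Then $x$ is a contact point of $v$ for $y$; let $p$ be its slope. For every $z\in\oU$,
\[
u^\e(z)-u^\delta(z)\le F(z,z)\le F(x,y)\le v(x)-u^\delta(y).
\]
Since $\e$ and $\delta$ can be exchanged, it suffices to show that $v(x)-u^\delta(y)\le Cr$.

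If $y\in\partial U$, this is Lemma~\ref{contact}(iii). If $u^\delta(y)\ge\psi(y)$, it follows from the first inequality of Lemma~\ref{contact}(ii). In the remaining case $y\in U$ and the penalty vanishes at $y$. As $y$ minimizes $u^\delta+|x-\cdot|^2/(2r)$, we have $Du^\delta(y)=p$ and $\delta\Delta u^\delta(y)\ge-nr$. Therefore
\begin{equation}\label{super}
u^\delta(y)+H(y,p)\ge-nr,
\end{equation}
and we subtract this from the second inequality of Lemma~\ref{contact}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{cauchy}, $u^\e$ converges uniformly to some $u\in C(\oU)$ that vanishes on $\partial U$. For $\e\le r_0^2$, take $r=\e^{1/2}$ and let $\delta\to0$ to obtain $\|u^\e-u\|_{L^\infty}\le C\e^{1/2}$.

For $\e>r_0^2$ it is enough that $\|u^\e\|_{L^\infty}\le C$. This holds because $u^\e\le-H(\cdot,0)$ at an interior maximum, and $u^\e\ge\min\{\psi,-H(\cdot,0)\}$ at an interior minimum. The routine identification of $u$ is recalled in the next remark.
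\end{proof}

\begin{Remark}[Identification of the limit]\label{limit}
Let $\varphi$ be smooth and let $u-\varphi$ have a strict local maximum at $x_0\in U$. Then $u^\e-\varphi$ has local maxima at points $x_\e\to x_0$, where
\[
u^\e+H(x_\e,D\varphi)+\gamma^\e(u^\e-\psi)\le\e\Delta\varphi.
\]
The penalty at $x_\e$ is thus nonnegative and bounded. In the limit, $u\le\psi$ and $u+H(x_0,D\varphi)\le0$ at $x_0$. At a strict local minimum with $u(x_0)<\psi(x_0)$, the reverse inequality holds and the penalty vanishes for small $\e$, so $u+H(x_0,D\varphi)\ge0$ at $x_0$. Hence $u$ is a viscosity solution of \eqref{obs}.

Any viscosity solution $\tilde u\in C(\oU)$ that vanishes on $\partial U$ can replace either $u^\e$ or $u^\delta$ in Proposition~\ref{cauchy}. Indeed, the equation was used only through \eqref{key} and \eqref{super}, and both hold for $\tilde u$ by definition, the first with zero penalty. Letting $r\to0$ gives $\tilde u=u$.
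\end{Remark}

\section{Weakly coupled systems of Hamilton--Jacobi equations}\label{sec:wc}

From now on $i\in\{1,2\}$, and $j$ denotes the other index. Let $u_1^\e,u_2^\e$ vanish on $\partial U$ and solve
\begin{equation}\label{wc}
c_{ii}u_i^\e+c_{ij}u_j^\e+H_i(x,Du_i^\e)=\e\Delta u_i^\e\quad\text{in }U,\qquad i=1,2,
\end{equation}
where the coupling coefficients are constant. We assume, for $i=1,2$:
\begin{itemize}
\item[(H3.1)] $H_i$ satisfies (H2.1);
\item[(H3.2)] $c_{ij}\le0$ and $c_{ii}+c_{ij}\ge\alpha>0$;
\item[(H3.3)] $c_{ii}\Phi_i+c_{ij}\Phi_j+H_i(x,D\Phi_i)\le0$ on $\oU$, for a pair $\Phi_1,\Phi_2\in C^1(\oU)$ vanishing on $\partial U$.
\end{itemize}

\begin{Theorem}\label{thm:wc}
Under \textup{(H3.1)--(H3.3)}, $(u_1^\e,u_2^\e)$ converges uniformly to a viscosity solution $(u_1,u_2)$ of \eqref{wc} with $\e=0$, and $\|u_i^\e-u_i\|_{L^\infty}\le C\e^{1/2}$ for $i=1,2$.
\end{Theorem}

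In \cite[(H3.4)]{CGT13} the subsolution need not be strict on $\partial U$, so \eqref{near} is not available. We use instead an inward shift, a device familiar from state constraint problems (see \cite{Son86,CDL90}; a shift of this kind is combined with sup-convolution in \cite{DNT25}).

\begin{proof}
Evaluating \eqref{wc} where $(i,x)\mapsto u_i^\e(x)$ is largest or smallest gives
\[
|u_i^\e|\le M:=\alpha^{-1}\max_k\|H_k(\cdot,0)\|_{L^\infty}.
\]
As in Section~\ref{sec:obs}, it is therefore enough to show that $u_k^\e-u_k^\delta\le Cr$ for $k=1,2$, when $r\le1$ is small and $\e,\delta\le r^2$. The limit is then a viscosity solution by the argument of Remark~\ref{limit}.

\smallskip
\textbf{Step I: Gluing.} Extend each $\Phi_i$ as before. Fix $R>2\max_k\|D\Phi_k\|_{L^\infty}$ such that $H_i(x,p)\le n+2c_{ii}M$ implies $|p|\le R$. Let $\xi$ be a smooth compactly supported vector field with $|\xi|\le1$, equal near $\partial U$ to the gradient of the signed distance to $\partial U$ (positive outside $U$). Put
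\[
T(x):=x-Rr\xi(x),\qquad \Psi_i:=\Phi_i\circ T+R^2r.
\]
Then $|D\Psi_i-(D\Phi_i)\circ T|\le Cr$, so $|D\Psi_i|\le R$ for small $r$. Also $0\le\Psi_i\le2R^2r$ on $\partial U$. If $y\in\oU$, $|x-y|\le Rr$ and $r$ is small, then $T(x)\in\oU$ and $|T(x)-y|\le2Rr$. So (H3.3) at $T(x)$ gives
\begin{equation}\label{wc1}
c_{ii}\Psi_i(x)+c_{ij}\Psi_j(x)+H_i(y,D\Psi_i(x))\le Cr.
\end{equation}
Define $v_i$ from $u_i^\e$ and $\Psi_i$ as in \eqref{v}. It is continuous because $\Psi_i\ge0$ on $\partial U$.

\smallskip
\textbf{Step II: Contact points.} Let $x$ be a contact point of $v_i$ for $y$, with slope $p$. As in Lemma~\ref{contact}, either $v_i(x)=\Psi_i(x)$ and $p=D\Psi_i(x)$, or else $x\in U$, $v_i(x)=u_i^\e(x)$ and
\begin{equation}\label{wc2}
c_{ii}u_i^\e(x)+c_{ij}u_j^\e(x)+H_i(x,p)\le nr.
\end{equation}
In both cases $|p|\le R$. Since $c_{ij}\le0$ and $v_j$ dominates $\Psi_j$ and $u_j^\e$, we get from \eqref{wc1} or \eqref{wc2} that
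\begin{equation}\label{wc3}
c_{ii}v_i(x)+c_{ij}v_j(x)+H_i(y,p)\le Cr\qquad\text{if }y\in\oU.
\end{equation}
If $y\in\partial U$, then \eqref{bdry} holds with $v_i,\Psi_i$ in place of $v,\Phi$, and so $v_i(x)\le10R^2r$.

\smallskip
\textbf{Step III: Conclusion.} Let $(i,x,y)$ maximize $v_i(x)-u_i^\delta(y)-|x-y|^2/(2r)$ over $\{1,2\}\times\R^n\times\oU$, and put $m_k:=v_k(x)-u_k^\delta(y)$. Then $m_j\le m_i$, and $u_k^\e-u_k^\delta\le m_i$ on $\oU$ for $k=1,2$. If $y\in\partial U$, then $m_i\le10R^2r$. If $y\in U$, then as in \eqref{super}
\[
c_{ii}u_i^\delta(y)+c_{ij}u_j^\delta(y)+H_i(y,p)\ge-nr.
\]
Subtracting this from \eqref{wc3} gives $(c_{ii}+c_{ij})m_i\le c_{ii}m_i+c_{ij}m_j\le Cr$. Hence $m_i\le Cr/\alpha$.
\end{proof}

\section{Weakly coupled systems of obstacle type}\label{sec:sw}

Finally, let $\psi_1,\psi_2\ge\alpha>0$ on $\oU$. We consider the system
\begin{equation}\label{sw}
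\max\{u_i-u_j-\psi_i,\ u_i+H_i(x,Du_i)\}=0\quad\text{in }U,\qquad i=1,2,
\end{equation}
and its approximation
\begin{equation}\label{swpen}
u_i^\e+H_i(x,Du_i^\e)+\gamma^\e(u_i^\e-u_j^\e-\psi_i)=\e\Delta u_i^\e\quad\text{in }U,\qquad i=1,2,
\end{equation}
both with zero boundary values. We assume, for $i=1,2$:
\begin{itemize}
\item[(H4.1)] $H_i$ satisfies (H2.1);
\item[(H4.2)] $\Phi_i-\Phi_j\le\psi_i$ and $\Phi_i+H_i(x,D\Phi_i)<0$ on $\oU$, for a pair $\Phi_1,\Phi_2\in C^1(\oU)$ vanishing on $\partial U$.
\end{itemize}

\begin{Theorem}\label{thm:sw}
Under \textup{(H4.1)} and \textup{(H4.2)}, $(u_1^\e,u_2^\e)$ converges uniformly to a viscosity solution $(u_1,u_2)$ of \eqref{sw}, and $\|u_i^\e-u_i\|_{L^\infty}\le C\e^{1/2}$ for $i=1,2$.
\end{Theorem}

We make room in the constraint by multiplying the subsolution by a factor $\lambda<1$. Convex combinations of this kind are standard for convex switching problems (see \cite{RZ18} and the references there). Convexity is not needed here because the slopes are bounded, so a factor $\lambda=1-O(r)$ changes the Hamiltonian only by $O(r)$.

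\begin{proof}
The penalty is nonnegative, and it vanishes where $(i,x)\mapsto u_i^\e(x)$ is smallest. Evaluating \eqref{swpen} at the extrema of this map gives $|u_i^\e|\le\max_k\|H_k(\cdot,0)\|_{L^\infty}$. Again it is enough to show that $u_k^\e-u_k^\delta\le Cr$ for small $r$ and $\e,\delta\le r^2$. The limit is a viscosity solution by the argument of Remark~\ref{limit}, with obstacle $u_j+\psi_i$.

\smallskip
\textbf{Step I: Contact points.} Extend each $\Phi_i$, choose $R$ and $r_0$ as in Section~\ref{sec:obs} for both pairs $(H_i,\Phi_i)$, and define $v_i$ from $u_i^\e$ and $\Phi_i$ by \eqref{v}. Let $x$ be a contact point of $v_i$ for $y$, with slope $p$. In the proof of Lemma~\ref{contact} only the argument of $\gamma$ in \eqref{key} changes. So (i) and (iii) still hold, and (ii) becomes
\begin{equation}\label{sw1}
v_i(x)-v_j(x)\le\psi_i(y)+C_0r,\qquad v_i(x)+H_i(y,p)\le C_0r\qquad\text{if }y\in\oU,
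\end{equation}
with $C_0>0$ depending only on the data. Let us check the first inequality. If $v_i(x)=\Phi_i(x)$, its left side is at most $\Phi_i(x)-\Phi_j(x)\le\psi_i(y)+2R^2r$. Otherwise it is at most $u_i^\e(x)-u_j^\e(x)$, which by \eqref{R} does not exceed $\psi_i(x)+R\e$.

\smallskip
\textbf{Step II: Conclusion.} Put $\lambda:=1-C_0r/\alpha$, which is positive for small $r$. Let $(i,x,y)$ maximize
\[
\lambda\Big(v_i(x)-\frac{|x-y|^2}{2r}\Big)-u_i^\delta(y)
\]
over $\{1,2\}\times\R^n\times\oU$. Then $x$ is a contact point of $v_i$ for $y$. Since the $v_k$ are uniformly bounded and $1-\lambda\le Cr$,
\[
u_k^\e-u_k^\delta\le v_i(x)-u_i^\delta(y)+Cr\quad\text{on }\oU,\qquad k=1,2.
\]
If $y\in\partial U$, we conclude by (iii). If $y\in U$, the maximality of the index $i$ and \eqref{sw1} give
\[
u_i^\delta(y)-u_j^\delta(y)\le\lambda\big(v_i(x)-v_j(x)\big)\le\lambda\psi_i(y)+C_0r\le\psi_i(y).
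\]
So the penalty in the equation for $u_i^\delta$ vanishes at $y$, and as in \eqref{super} we obtain $u_i^\delta(y)+H_i(y,\lambda p)\ge-nr$. Together with \eqref{sw1} and $|p|\le R$, this yields
\[
v_i(x)-u_i^\delta(y)\le(C_0+n)r+H_i(y,\lambda p)-H_i(y,p)\le Cr.\qedhere
\]
\end{proof}

\end{document}
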